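\documentclass[pra,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}

\begin{document}
\title{Stability threshold and reentrant instabilities of higher-order modes in one-dimensional Lee-Huang-Yang fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional Lee-Huang-Yang (LHY) fluid in a harmonic trap of frequency $\omega$ supports stationary modes with any number $k$ of nodes. Their stability has been studied for a few small $k$, numerically or near the linear limit. Here we prove that, for every $k\ge1$, the $k$-node modes are linearly stable below a threshold chemical potential $\mu_k$, and we determine this threshold asymptotically: $\ln(|\mu_k|/\omega)=\frac12(k+1)^2\Pi_k+O(k)$. The coefficient $\Pi_k$ is explicit, lies between two positive constants, and is governed by Pell-type equations. Before the threshold is reached, stability is lost and regained at least $c\ln k$ times for large $k$. The instabilities arise where phase and position oscillations of a soliton chain resonate. We show that, deep in the nonlinear regime, every resonance allowed by parity produces an instability, and that no other instability occurs.
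\end{abstract}

\maketitle

\textbf{keywords}: Bose-Einstein condensates, Lee-Huang-Yang fluids, Soliton chains, Linear stability

\section{Introduction}

Quantum fluctuations add the Lee-Huang-Yang (LHY) correction~\cite{LHY} to the mean-field energy of a Bose-Einstein condensate (BEC). In binary mixtures this correction can balance the mean field and bind quantum droplets~\cite{Petrov15,Petrov16}. If the mean-field terms cancel, it is the only interaction left. The resulting LHY fluid was proposed in Ref.~\cite{Jorgensen} and observed in three dimensions in Ref.~\cite{Skov}.

Liu and Zeng~\cite{LiuZeng} studied the one-dimensional (1D) LHY fluid, whose nonlinearity is quadratic and attractive. They computed harmonically trapped modes with one and two nodes. At trap strength $V_0=0.25$ they reported the stability regions $0.5\le\mu\le1$ and $1.3\le\mu\le1.7$, respectively. Zezyulin~\cite{Zezyulin} treated the model with an added cubic repulsion. He found that modes with two to four nodes are unstable near the linear limit, and numerically that those with two and three nodes stabilize at larger atom numbers. For nodeless ground states in 1D potentials, a rigorous stability theory at all chemical potentials is given in Ref.~\cite{FIK}.

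More is known for the cubic attractive equation. Its higher-order modes turn into chains of out-of-phase solitons~\cite{Kivshar}, whose motion is modeled by a perturbed complex Toda chain~\cite{Gerdjikov}. Sign-changing clusters at a potential minimum were constructed rigorously in Ref.~\cite{dPFT}, and equations of motion for two solitons with a general nonlinearity were derived in Ref.~\cite{ZhuYang}. Kevrekidis \emph{et al.}~\cite{Kevrekidis} pointed out that the relative-phase oscillations carry negative energy, and so can cause instability when they meet positive-energy oscillations. Numerically, the cubic two-node mode stabilizes beyond a threshold~\cite{ZAKP}. To our knowledge, it has not been proved that such a threshold exists for LHY modes of every order, and its dependence on the order is unknown.

In this work we settle both questions. The threshold exists for every $k$, so the intervals in Ref.~\cite{LiuZeng} are not the whole stability regions. It grows like the exponential of $k^2$, and we find the coefficient of $k^2$. The proof rests on a reduction to a finite chain that is uniform in $k$, a formula for the frequency shifts of this chain, and a positivity argument showing that no resonant coupling vanishes.

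\section{The model}

The normalized Gross-Pitaevskii equation of the trapped 1D LHY fluid is~\cite{LiuZeng}
\begin{equation}
i\psi_t=-\tfrac12\psi_{xx}+V_0x^2\psi-|\psi|\psi,\qquad V_0=\tfrac12\omega^2 .
\end{equation}
For $\mu<0$ put $\psi=|\mu|\,\phi(\sqrt{2|\mu|}\,x)e^{-i\mu t}$ and call the new coordinate $x$ again. Then
\begin{equation}
-\phi''+(1+V)\phi-|\phi|\phi=0,\qquad V=\eps^2x^2,\qquad \eps=\frac{\omega}{2|\mu|}.
\label{stat}
\end{equation}
A \emph{$k$-node mode} is a real, even or odd, finite-energy solution with exactly $k$ zeros. Such modes exist for all $k$ and $\eps$ by Nehari's standard method~\cite{Nehari} on the half-line, where the trap supplies compactness. Our results hold for all of them, so uniqueness is not needed. Throughout, $k\ge1$ and $n=k+1$.

Linearization about $\phi$ gives
\begin{equation}
L_+u=\Omega v,\quad L_-v=\Omega u,\qquad
L_+=-\partial_x^2+1+V-2|\phi|,\quad L_-=-\partial_x^2+1+V-|\phi| .
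\label{eig}
\end{equation}
The spectrum is discrete. As in Ref.~\cite{LiuZeng}, a mode is \emph{stable} if no perturbation grows exponentially, that is, if every $\Omega$ is real. The \emph{threshold} $\mu_k$ is the supremum of all $\mu'\le-\omega$ such that every $k$-node mode with $\mu<\mu'$ is stable.

In place of $\mu$ we use the parameter $D$ defined by
\begin{equation}
De^D=\frac{8M}{n^2},\qquad M=\frac{12}{\eps^2}=\frac{48\mu^2}{\omega^2}.
\label{D}
\end{equation}
It is close to the distance between the central humps of $\phi$. We work in the range
\[
D\ge D_0=C_0n^{3/2},
\]
where $C_0$ is a sufficiently large absolute constant. The constants $c,C>0$ and those in $O(\cdot)$ do not depend on $k$, $D$ or the mode. The symbol $\Ot(s)$ denotes a quantity bounded by $CD^Cs$, so it absorbs powers of $n$. Note that $e^{-D}\le\eps\le e^{-D/2}$.

We compare $\phi$ with a chain of sites $j=1,\dots,n$ and bonds $j=1,\dots,k$. Their centered coordinates are $\xi_j=j-(n+1)/2$ and $\eta_j=j-n/2$, respectively. Let $\Delta^2$ be the central second difference. The forces $f_j>0$, spacings $d_j$ and positions $a_j$ are defined by
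\begin{equation}
-\Delta^2f_j=d_j=\ln(1+M/f_j),\qquad f_0=f_n=0,\qquad a_j=f_{j-1}-f_j .
\label{chain}
\end{equation}
This is the equilibrium of a trapped Toda chain, except for the $1$ inside the logarithm. That term is negligible in size, but it gives an exact positivity property.

For bond weights $g$, define the symmetric $n\times n$ matrix $K[g]$ by $\langle p,K[g]p\rangle=\sum_jg_j(p_{j+1}-p_j)^2$. Let $0=\lambda_0<\dots<\lambda_k$ be the eigenvalues of $K=K[f]$. The chain will turn out to have position oscillations of frequencies $\omega\sqrt{1+\lambda_m}$ and phase oscillations of frequencies $\omega\sqrt{\lambda_l/3}$. A \emph{resonance} $D_{lm}\ge D_0$ is a zero of the detuning
\begin{equation}
\delta_{lm}(D)=\lambda_l-3(1+\lambda_m),\qquad 0\le m<l\le k,\quad l-m\ \text{odd}.
\label{detuning}
\end{equation}

\section{Results}

\subsection{Stability regions of higher-order modes}

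Let $T_l=l(l+1)/2$, and set
\begin{equation}
\tau(\theta)=\Big(1+\frac2\theta\Big)\ln(1+\theta),\qquad
\Phi(\theta)=\theta^2\big[\tau(\theta)-\tau(\theta/\sqrt3)\big],\qquad
\Pi_k=\max\frac{\Phi(l/n)}{T_l-3T_m}.
\end{equation}
The maximum is over $0\le m<l\le k$ with $l-m$ odd and $T_l>3T_m$.

\begin{theorem}
(i) For every $k\ge1$ the threshold is finite, and
\begin{equation}
\ln\frac{|\mu_k|}{\omega}=\frac12(k+1)^2\,\Pi_k+O(k).
\label{main}
\end{equation}
As $k\to\infty$, the ratio $k^{-2}\ln(|\mu_k|/\omega)$ has a positive lower limit, and its upper limit is
\[
\tfrac12\Phi(1)=\tfrac32\ln2-\big(\tfrac12+\sqrt3\big)\ln\big(1+1/\sqrt3\big)=0.0224\ldots
\]

(ii) Every $k$-node mode with $D\ge D_0$ lies on a continuous branch of such modes defined for all $D\ge D_0$. Each pair $(l,m)$ has at most one resonance. For $D\ge D_0+1$, all $k$-node modes are stable outside the windows
\[
|D-D_{lm}|\le e^{-D_{lm}/5}.
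\]
In each window with $D_{lm}\ge D_0+1$, every branch has an open interval of oscillatory instability.

(iii) For large $k$, every branch has at least $c\ln k$ intervals of instability in $D\ge D_0$, separated by intervals of stability.
\end{theorem}

The next three subsections analyze the chain. The two after them connect it to Eqs.~(\ref{stat}) and (\ref{eig}), and the last completes the proof.

\subsection{Equilibrium and normal modes of the chain}

The inverse of $-\Delta^2$ with zero boundary values is $\mathcal G_{ji}=\min(i,j)[n-\max(i,j)]/n$. Put $f^0=\mathcal G1$, so that $f^0_j=j(n-j)/2$. Then
\begin{equation}
0\le\mathcal Gg\le\Big(\frac2n\sum_ig_i\Big)f^0\qquad\text{for }g\ge0 .
\label{green}
\end{equation}
The eigenvectors of $K^0=K[f^0]$ are the orthonormal discrete Chebyshev polynomials $P_0,\dots,P_k$ on $\{1,\dots,n\}$. They are the Hahn polynomials with both parameters zero, and they satisfy (Ref.~\cite{KLS}, Sec.~9.5)
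\begin{gather}
K^0P_l=T_lP_l,\qquad \xi P_l=\nu_{l+1}P_{l+1}+\nu_lP_{l-1},\qquad \nu_l=\frac l2\sqrt{\frac{n^2-l^2}{4l^2-1}},\label{hahn}\\
P_l(1)=(-1)^l\sqrt{\frac{2l+1}n}\,\varrho_l,\qquad P_l(0)=\frac{P_l(1)}{\varrho_l^2},\qquad \varrho_l^2=\prod_{i=1}^l\frac{n-i}{n+i}.\label{values}
\end{gather}
Let $h_j=-\ln[4j(n-j)/n^2]$. Then $h\ge0$, $\sum_jh_j\le Cn$ and $M/(Df^0)=e^{D+h}$. Let $\mathcal C\subset\mathbb R^k$ be the closed convex cone generated by the sequences $\cosh(t\eta)$, $t>0$. A dot denotes $d/dD$.

\begin{lemma}\label{L1}
Equation~(\ref{chain}) has a unique positive solution. It is reflection symmetric and smooth in $D$. Moreover $d\in\mathcal C$, and componentwise
\[
d=D+h+O(D^{-1}),\qquad f=[D+O(1)]f^0,\qquad \dot f=[1+O(D^{-2})]f^0 .
\]
\end{lemma}

\begin{proof}
The cone $\mathcal C$ contains the positive constants and is closed under products, hence under exponentiation. This is the classical closure property of exponentially convex functions. Since
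\begin{equation}
\mathcal G\cosh(t\eta)=\frac{\cosh(tn/2)-\cosh(t\eta)}{4\sinh^2(t/2)},
\label{Gcosh}
\end{equation}
we have $e^{-s\mathcal Gg}\in\mathcal C$ for $s>0$ and $g\in\mathcal C$, first for finite sums of generators and then by continuity. The formula
\[
\ln(1+M/f)=\int_0^\infty e^{-sf}(1-e^{-sM})\frac{ds}s
\]
shows that $g\mapsto\ln(1+M/\mathcal Gg)$ maps positive elements of $\mathcal C$ into $\mathcal C$. This map also preserves the bounds $2\le g\le\ln(1+M)$, because they imply $1\le\mathcal Gg\le\frac18n^2\ln(1+M)$. Brouwer's theorem gives a fixed point $d\in\mathcal C$. As $\ln(1+M/f)$ decreases in $f$, the discrete maximum principle gives uniqueness, and the implicit function theorem gives smoothness.

The sequence $\mathcal G(D+h+1)\ge Df^0$ is a supersolution, so $f\le(D+C)f^0$ by Eq.~(\ref{green}). This implies in turn $d\ge D+h-C/D$, then $f\ge(D-C/D)f^0$, and then $d\le D+h+C/D$. Finally, with $\vartheta=1-e^{-d}$, differentiation of Eq.~(\ref{chain}) gives
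\[
(-\Delta^2+\vartheta/f)(\dot f-f^0)=\vartheta(1+1/D)-1-\vartheta f^0/f=O(D^{-2}).
\]
The maximum principle yields the last estimate.
\end{proof}

Let $p_l$ be the unit eigenvectors of $K$, with $\langle p_l,P_l\rangle\ge0$. For $l\ge1$ put $\gamma_l[g]=\langle P_l,K[\mathcal Gg]P_l\rangle/T_l$ and $\gamma_l=\gamma_l[h]$, and set $\gamma_0=0$. By Eq.~(\ref{green}), $\gamma_l=O(1)$.

\begin{lemma}\label{L2}
The vector $p_l$ has parity $(-1)^l$, and
\[
\|p_l-P_l\|\le\frac{Cl}D,\qquad \dot\lambda_l=T_l+O(l^3/D^2),\qquad \lambda_l=T_l(D+\gamma_l)+O(l^3/D).
\]
\end{lemma}

\begin{proof}
Let $l\ge1$. By Lemma~\ref{L1}, $\pm(K-DK^0)\le CK^0$. The min-max principle gives $\lambda_l=T_l[D+O(1)]$, and hence $\langle p_l,K^0p_l\rangle\le2T_l$. For $i\ne l$ we have $|T_l-T_i|\ge l$, so $|\lambda_l-DT_i|\ge\frac D2|T_l-T_i|$.

Write $p_l=\sum_{i\ge1}\pi_iP_i$. Then $(\lambda_l-DT_i)\pi_i=\langle P_i,(K-DK^0)p_l\rangle$, and the form bound gives
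\[
\sum_{i\ne l}\frac{(T_l-T_i)^2}{T_i}\pi_i^2\le\frac{CT_l}{D^2}.
\]
The inequality $T_i\le2(T_l-T_i)^2$ proves the first estimate, which also fixes the parity. The inequality $T_i\le2l|T_l-T_i|$ gives $\langle p_l,K^0p_l\rangle=T_l+O(l^3/D^2)$. Since $\dot\lambda_l=\langle p_l,K[\dot f]p_l\rangle$, the second estimate follows. As $D\to\infty$ at fixed $n$, first-order perturbation theory gives $\lambda_l-DT_l\to T_l\gamma_l$. Integrating the second estimate from infinity gives the third.
\end{proof}

We also need an exact identity. Regard $\xi$ and $a$ as diagonal matrices. For any bond weights $f$, with $a_j=f_{j-1}-f_j$,
\[
[K,[K,\xi]]=Ka+aK .
\]
Indeed, both sides are symmetric and tridiagonal, with diagonal entries $2(f_{j-1}^2-f_j^2)$ and off-diagonal entries $f_j(f_{j+1}-f_{j-1})$. The left side is the Lax commutator of the Toda lattice~\cite{Flaschka}, and for $f=f^0$ the identity is a relation of the Hahn algebra~\cite{GLZ}. With $X_{lm}=\langle p_l,\xi p_m\rangle$ and $A_{lm}=\langle p_l,ap_m\rangle$, it reads
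\begin{equation}
(\lambda_l-\lambda_m)^2X_{lm}=(\lambda_l+\lambda_m)A_{lm}.
\label{key}
\end{equation}

\subsection{Frequency shifts}

\begin{lemma}\label{L3}
For $1\le m<l\le k$,
\begin{gather}
\gamma_l-\gamma_m\le\frac1{8T_m}-\frac1{8T_l}-\frac{T_l-T_m}{6n^2}+\frac{0.55}n,\label{shift1}\\
\gamma_m-\gamma_l=2\tau(l/n)-2\tau(m/n)+O(n^{-1}+m^{-2}).\label{shift2}
\end{gather}
\end{lemma}

\begin{proof}
Let $b$ be an odd sequence on the sites, and let $g_j=b_{j+1}-b_j$. The weights $f^0+t\mathcal Gg$ have $a=\xi+tb$. For the pair $(i,i-1)$, Eq.~(\ref{key}) becomes
\[
\frac{(\lambda_i-\lambda_{i-1})^2}{\lambda_i+\lambda_{i-1}}=1+t\,\frac{\langle p_i,bp_{i-1}\rangle}{X_{i,i-1}} .
\]
Differentiating at $t=0$ gives
\begin{equation}
S_i\gamma_i[g]-S_{i-1}\gamma_{i-1}[g]=\frac{2i^2}{4i^2-1}\frac{\langle P_i,bP_{i-1}\rangle}{\nu_i},\qquad S_i=\frac{i(i+1)}{2i+1}.
\label{rec}
\end{equation}

Let $H_j=\sum_{i<j}1/i$, and take for $b$ the odd part of $-2(j-\frac12)H_j=-(2\xi_j+n)H_j$. The standard expansion of harmonic numbers reads $\ln j=H_j+1/(2j)+\text{const}+e_j$, with $0<e_j<1/(12j^2)$. Hence $h_j=g_j-e_j-e_{n-j}+\text{const}$. Since $\gamma_l[1]=1$, Eq.~(\ref{green}) gives
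\[
\gamma_l=\gamma_l[g]-r_l+\text{const},\qquad 0\le r_l\le\frac{\pi^2}{18n}<\frac{0.55}n .
\]

To evaluate $\gamma_l[g]$, put $H_{lm}=\langle P_l,HP_m\rangle$. For $l>m$, summation by parts gives
\[
(T_l-T_m)H_{lm}=\frac12\sum_{j=1}^{k}(n-j)\big[P_m(j)P_l(j+1)-P_m(j+1)P_l(j)\big]=-\frac n2P_m(0)P_l(1).
\]
In the last step we shifted the index in the first product, and used that $(n-j+1)P_m(j-1)-(n-j)P_m(j+1)$ has degree at most $m$. By Eq.~(\ref{values}), $H_{i,i-1}/\nu_i=(4i^2-1)/[i^2(n+i)]$. Letting $\xi$ act on either polynomial, we also find
\[
\frac{\langle P_i,\xi HP_{i-1}\rangle}{\nu_i}
=H_{i-1,i-1}-\frac{(i+1)(2i-1)(n-i-1)}{2i(2i+1)(n+i)}
=H_{ii}-\frac{(i-1)(2i+1)(n-i+1)}{2i(2i-1)(n+i)} .
\]
Therefore
\[
H_{ii}-H_{i-1,i-1}=\frac1{n+i}-\frac1{i(4i^2-1)} .
\]
With these expressions, Eq.~(\ref{rec}) is solved by
\[
-\tfrac12S_l\gamma_l[g]=S_l\big(H_{ll}+\tfrac32\big)-\sum_{i=1}^l\frac i{n+i}.
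\]
In the induction step the terms containing $n$ cancel, and what remains is the identity $(3i^2-3i+1)(2i+1)=3i^2(2i-1)-(i-1)$. We conclude that
\begin{equation}
\gamma_l=\text{const}+\sum_{i=1}^l\frac2{i(4i^2-1)}-2\sigma_l-r_l,\qquad \sigma_l=\sum_{i=1}^l\frac{1-i/S_l}{n+i},
\end{equation}
where the constant does not depend on $l$.

For $l\ge2$ we have
\[
\sigma_l-\sigma_{l-1}=\frac2{l^2-1}\sum_{i<l}\frac{i(l-i)}{(n+i)(n+l)}\ge\frac l{12n^2},\qquad
\frac2{l(4l^2-1)}\le\frac1{8T_{l-1}}-\frac1{8T_l}.
\]
Summation proves Eq.~(\ref{shift1}). With $\theta=l/n$, comparison with an integral gives
\[
\sigma_l=\int_0^\theta\frac{1-2s/\theta}{1+s}\,ds+O(1/n)=\tau(\theta)-2+O(1/n),
\]
which proves Eq.~(\ref{shift2}).
\end{proof}

\subsection{Positivity of the couplings}

The coupling at a resonance will be proportional to $X_{lm}$. For $l-m\ge3$ this element vanishes at leading order, by Eq.~(\ref{hahn}). We bound it from below without computing it.

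\begin{lemma}\label{L4}
If $n\ge13$ and $l-m$ is odd, then $X_{lm}\ge D^{-5n}$.
\end{lemma}

\begin{proof}
Entries of $X$ with $l-m$ even vanish by parity. By Lemma~\ref{L2} and $\nu_i\ge\sqrt n/4$,
\[
X_{i,i-1}\ge\nu_i-Cn^2/D\ge1/8 .
\]

Suppose first that all entries of $X$ are nonnegative at some $D$. By Eq.~(\ref{Gcosh}), the linear map $d\mapsto a$ sends $\cosh(t\eta)$ to $\sinh(t\xi)/[2\sinh(t/2)]$. This function of $\xi$ has nonnegative Taylor coefficients, and the cubic one satisfies
\[
\frac{t^3}{12\sinh(t/2)}\ge\frac1{6D^2}\Big[4\sinh^2\frac t2\cosh\frac t2-\frac2{D^4}\cosh\frac{11t}2\Big].
\]
For $t\le\ln D$ this follows from $2\sinh(t/2)\le te^{t/2}$. For $t\ge\ln D$ the bracket is negative. Choose a bond $j_0$ with $|\eta_{j_0}|\le1/2$, and note that $|\eta_1|\ge11/2$. We obtain
\[
A_{lm}\ge\frac1{6D^2}\big[\Delta^2d_{j_0}-2D^{-4}d_1\big](X^3)_{lm}.
\]
Indeed, with the basis $p_l$ held fixed, this inequality is linear in $d$ and holds on the generators of $\mathcal C$, and $d\in\mathcal C$.

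Convexity of $\ln(1+M/f)$ in $f$ gives $\Delta^2d_{j_0}\ge(1-e^{-d_{j_0}})d_{j_0}/f_{j_0}\ge n^{-2}$. Also $d_1\le2D$. Thus $A_{lm}\ge D^{-5}(X^3)_{lm}$. Since $\lambda_l\le D^3$, Eq.~(\ref{key}) gives, for odd $l-m\ge3$,
\[
X_{lm}\ge D^{-8}X_{l,l-1}X_{l-1,l-2}X_{l-2,m}\ge D^{-9}X_{l-2,m}.
\]
By induction, the asserted bound holds at this $D$.

It follows that the set of $D\in[D_0,\infty)$ where $X$ is entrywise nonnegative is both closed and open. It remains to show that it is not empty. As $D\to\infty$ at fixed $n$, we have $a-D\xi\to b$, where
\[
b=\ln\Gamma\Big(\frac{n+1}2-\xi\Big)-\ln\Gamma\Big(\frac{n+1}2+\xi\Big)+\text{const}\cdot\xi
=\text{const}\cdot\xi+\sum_{r=3,5,\dots}\frac2r\,\zeta\Big(r,\frac{n+1}2\Big)\xi^r .
\]
The Hurwitz zeta values are positive, and the series converges on the sites. For odd $l-m\ge3$, Eqs.~(\ref{hahn}) and (\ref{key}) therefore give
\[
\Big[\frac{(\lambda_l-\lambda_m)^2}{\lambda_l+\lambda_m}-D\Big]X_{lm}\longrightarrow\langle P_l,bP_m\rangle>0 .
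\]
The bracket is positive for large $D$, because $(T_l-T_m)^2>T_l+T_m$ when $l-m\ge2$. Hence $X_{lm}>0$ for large $D$.
\end{proof}

\subsection{LHY modes as soliton chains}

The free soliton is $Q(y)=\frac32\operatorname{sech}^2(y/2)=6e^{-|y|}+O(e^{-2|y|})$. Put $\Lambda=Q+\frac12yQ'$, $L_+^0=-\partial_y^2+1-2Q$ and $L_-^0=-\partial_y^2+1-Q$. Then
\begin{equation}
L^0_+Q'=0,\qquad L^0_+\Lambda=-Q,\qquad L_-^0Q=0,\qquad L^0_-(yQ)=-2Q'.
\label{kernel}
\end{equation}
From $\int Q^2e^{sy}dy=6\Gamma(2+s)\Gamma(2-s)$ we get
\begin{equation}
\int Q^2=6,\qquad\int Q^2e^y=12,\qquad\int yQ^2e^y=18,\qquad\int Q\Lambda=\int Q\Lambda e^y=\frac92 .
\label{ints}
\end{equation}

\begin{lemma}\label{L5}
A $k$-node mode has exactly one extremum $c_j$ in its $j$th nodal interval. With $s_j=\operatorname{sign}\phi(c_j)$ and $Q_j=Q(x-c_j)$,
\[
\Big\|\phi-\sum_js_jQ_j\Big\|_\infty=\Ot(\eps^2),\qquad c_j=a_j+\Ot(\eps),\qquad Me^{c_j-c_{j+1}}=f_j+\Ot(\eps).
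\]
\end{lemma}

\begin{proof}
\emph{Step 1: the local energy is small.} The function $E=\phi'^2-(1+V)\phi^2+\frac23|\phi|^3$ is integrable and satisfies $E'=-2\eps^2x\phi^2$. Hence $0<E\le E(0)$.

Consider an interval on which $V\le1/8$ and $E\ge\eps^2$. There $\phi'^2\ge\eps^2+\phi^2/6$ when $|\phi|\le5/4$, and $|\phi|''\le-|\phi|/8$ when $|\phi|\ge5/4$. A subinterval without zeros thus consists of at most a rise, a top and a fall, of total length at most $CD$. Since $\phi$ has only $k$ zeros, $E(x_0)<\eps^2$ for some $x_0\in[0,CnD]$. On $[0,x_0]$ we have $\phi^2\le C[1+E(0)]$. Integrating $E'$ gives $E(0)\le\eps^2+C\eps^2x_0^2[1+E(0)]$, so $E(0)=\Ot(\eps^2)$.

\emph{Step 2: the humps.} At a critical point, $|\phi|=\frac32(1+V)+\frac32E/\phi^2$, so $|\phi|$ has a strict maximum there. Each nodal interval therefore has exactly one critical point $c_j$. Let $c_j>0$ and $\kappa=|\phi(c_j)|$. As $|\phi|''\ge-\kappa^2$ in this interval, $|\phi|\ge\kappa/2$ on $[c_j,c_j+\kappa^{-1/2}]$. Thus $E(c_j)\ge\eps^2c_j/2$. By symmetry, $c_j=\Ot(1)$ for all $j$.

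Continuous dependence on initial data now gives $|\phi|=Q_j+\Ot(\eps^2)$ within any fixed distance of $c_j$. Farther out, $|\phi'|\ge|\phi|\sqrt{1-2|\phi|/3}$, so $|\phi|\le CQ_j$ on the whole nodal interval. Between humps, $|\phi'|\le[1+\Ot(\eps^2)]\sqrt{\phi^2+E(0)+\eps^2}$. Integrating across a node gives $e^{c_j-c_{j+1}}=\Ot(\eps^2)$.

With $\Sigma=\sum_js_jQ_j$, the remainder $r=\phi-\Sigma$ obeys
\[
-r''+r-(|\phi|\phi-|\Sigma|\Sigma)=-V\phi+|\Sigma|\Sigma-\sum_js_jQ_j^2=\Ot(\eps^2).
\]
Beyond a fixed distance from all $c_j$ we have $|\phi|,|\Sigma|\le1/4$, so the term in parentheses is at most $|r|/2$ in modulus. The maximum principle gives $r=\Ot(\eps^2)$ everywhere.

\emph{Step 3: balance of forces.} Put $y=x-c_j$, $F_j=Me^{c_j-c_{j+1}}$ and $F_0=F_n=0$. Let $I_j=\{|y|\le R\}$ with $R=\ln(1/\eps)-C\ln D$. For $C$ large these cells are disjoint, and $\phi$ has sign $s_j$ on $I_j$. The difference $\zeta_j=|\phi|-Q_j$ satisfies
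\begin{equation}
|\zeta_j|\le\min\{C,\Ot(\eps^2)e^{|y|}\}\quad\text{on }\mathbb R .
\label{zeta}
\end{equation}
On $I_j$ it equals $\rho-\Theta$, where $\rho=\Ot(\eps^2)$ and
\[
\Theta=\tfrac12\eps^2(F_je^y+F_{j-1}e^{-y})
\]
collects the tails of the two neighbors. Equation~(\ref{stat}) becomes $L_+^0\rho=-(V+2\Theta)Q-V\zeta_j+\zeta_j^2$. In particular $\rho''$, and hence $\rho'$, is $\Ot(\eps^2)$. Let $\chi$ and its first two derivatives be $O((1+|y|)e^{-|y|})$. Integration by parts gives
\begin{equation}
\int_{I_j}\rho\,L^0_+\chi=-\int_{\mathbb R}(V+2\Theta)Q\chi+\Ot(\eps^3).
\label{test}
\end{equation}
The choice $\chi=Q'$ yields $c_j=F_{j-1}-F_j+\Ot(\eps)$. Hence $-\Delta^2F=\ln(1+M/F)+\Ot(\eps)$. Comparison with Eq.~(\ref{chain}) by the maximum principle gives $F=f+\Ot(\eps)$.
\end{proof}

\subsection{Reduction of the stability problem}

Let $B$ be the antisymmetric tridiagonal matrix with $B_{j,j+1}=f_j(d_j-3)$. Write $\Omega=2\eps w$, so that $w$ is the frequency in units of $\omega$.

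\begin{lemma}\label{L6}
For a sufficiently large absolute constant $C_1$, every nonreal eigenvalue of Eq.~(\ref{eig}) has $|w|<D^{C_1}$. In this disk the eigenvalues are exactly the zeros of $\det\mathcal R(w)$, where
\begin{equation}
\mathcal R(w)=\begin{pmatrix}1+K-w^2+\Ot(\eps)&-\eps wB+\Ot(\eps^2)\\-\eps wB^T+\Ot(\eps^2)&3w^2-K+\Ot(\eps)\end{pmatrix}.
\label{R}
\end{equation}
This matrix is symmetric, analytic in $w$, real for real $w$, and continuous in $(D,\phi)$. Its diagonal blocks are even in $w$, and its other blocks are odd.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting.} Let $U_j,\tilde U_j,W_j,\tilde W_j$ be the functions $Q',\Lambda,Q,yQ$, centered at $c_j$ and multiplied by $s_j$. Let $Z$ consist of the pairs
\[
u=\sum_j(\alpha_jU_j+\tilde\alpha_j\tilde U_j),\qquad v=\sum_j(\beta_jW_j+\tilde\beta_j\tilde W_j).
\]
Let $Y$ consist of the finite-energy pairs with $u\perp W_j,\tilde W_j$ and $v\perp U_j,\tilde U_j$ for all $j$. We have $\langle U_j,\tilde W_j\rangle=-3$ and $\langle\tilde U_j,W_j\rangle=9/2$. All other pairings between the two families are $\Ot(\eps^2)$. Hence the energy space is $Z\oplus Y$.

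The solutions of Eq.~(\ref{eig}) form the kernel of the complex-bilinear form associated with
\[
q_\Omega=\langle L_+u,u\rangle+\langle L_-v,v\rangle-2\Omega\langle u,v\rangle .
\]
About the $j$th center, $L_+=L_+^0+V-2\zeta_j$ and $L_-=L_-^0+V-\zeta_j$. By Eqs.~(\ref{kernel}) and (\ref{zeta}), the functions $L_+U_j$, $L_+\tilde U_j+W_j$, $L_-W_j$ and $L_-\tilde W_j+2U_j$ are $\Ot(\eps^2)$ in $L^2$. The terms of $q_\Omega$ that couple $Z$ to $Y$ are therefore $\Ot(\eps^2)$, and they do not depend on $\Omega$.

Weinstein's theorem for subcritical powers~\cite{Weinstein} states that $L_+^0\ge c$ on $\{Q,yQ\}^\perp$ and $L_-^0\ge c$ on $\{Q',\Lambda\}^\perp$. Localize with cutoffs whose squares sum to one, whose slopes are $O(1/R)$, and of which the $j$th equals one on $|x-c_j|\le R/2$. At most two need overlap, so the localization error is $O(R^{-2})$. The errors in the potential and in the orthogonality conditions are $\Ot(\eps^{1/2})$, and $V\ge0$. Thus $q_0\ge c(\|u\|^2+\|v\|^2)$ for real pairs in $Y$, uniformly in $n$.

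\emph{Step 2: nonreal eigenvalues are small.} If $\Omega$ is not real, the Hermitian form of $q_0$ vanishes on its eigenvector. By Step 1, the $Y$ component is then bounded by a multiple of the $Z$ component $\mathbf z$. Testing Eq.~(\ref{eig}) against $Z$ and inverting the matrix of pairings gives
\[
\Omega\mathbf z=\mathcal N\mathbf z+\Ot(\eps^2)\|\mathbf z\|,\qquad
\mathcal N(\alpha,\tilde\alpha,\beta,\tilde\beta)=(-2\tilde\beta,0,-\tilde\alpha,0).
\]
Since $\mathcal N^2=0$, we get $\Omega^2=\Ot(\eps^2)$. This fixes $C_1$. For $|w|<D^{C_1}$ the form $q_\Omega$ is invertible on $Y$, and eliminating $Y$ changes its matrix on $Z$ by $\Ot(\eps^4)$.

\emph{Step 3: matrix elements.} In this step $\simeq$ means equality up to $\Ot(\eps^3)$. For two functions at the same site, the region outside $I_j$ is negligible by Eq.~(\ref{zeta}). Inside $I_j$ we remove $\rho$ by Eq.~(\ref{test}), using
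\[
L_+^0Q''=2Q'^2,\quad L^0_+Q=-Q^2,\quad L_+^0\Lambda'=2Q'\Lambda-Q',\quad L_+^0(yQ)=-yQ^2-2Q'.
\]
With $t_j=\int_{I_j}\rho Q'=\Ot(\eps^2)$ and Eq.~(\ref{ints}), this gives
\begin{align*}
\langle L_+U_j,U_j\rangle&\simeq\int(V+2\Theta)(QQ')'\simeq6\eps^2(1+f_{j-1}+f_j),\\
\langle L_-W_j,W_j\rangle&\simeq-\int\Theta Q^2\simeq-6\eps^2(f_{j-1}+f_j),\\
\langle L_+U_j,\tilde U_j\rangle&\simeq\int(V+2\Theta)(Q\Lambda)'-t_j\simeq-\tfrac92\eps^2a_j-t_j,\\
\langle L_-W_j,\tilde W_j\rangle&\simeq-\int\Theta yQ^2+2t_j\simeq9\eps^2a_j+2t_j .
\end{align*}
Next pair $L_+U_j$ or $L_-W_j$ with $s_i\chi(x-c_i)$, where $i\ne j$. The first factor is uniformly $\Ot(\eps^2)$, so only $I_i$ matters. There $\zeta_j=Q_i+\Ot(\eps)$, and $Q_j$ may be replaced by its exponential tail. The result is negligible unless $i=j\pm1$. In that case, with $f$ the force on the joining bond,
\[
\langle L_+U_j,s_i\chi\rangle\simeq\mp\eps^2f\int e^{\mp y}Q\chi,\qquad
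\langle L_-W_j,s_i\chi\rangle\simeq\tfrac12\eps^2f\int e^{\mp y}Q\chi .
\]
The first expression equals $-6\eps^2f$ for $\chi=Q'$ and $\mp\frac92\eps^2f$ for $\chi=\Lambda$. The second equals $6\eps^2f$ for $\chi=Q$ and $\mp9\eps^2f$ for $\chi=yQ$. Thus, if $\eps^2J_{ji}=\langle L_+U_j,\tilde U_i\rangle$, then $J=\Ot(1)$ and
\[
\langle L_-W_i,\tilde W_j\rangle\simeq-2\eps^2J_{ji}\qquad\text{for all }i,j .
\]
Finally,
\[
\int Q(y)Q(y+s)\,dy=18\,\frac{(s/2)\coth(s/2)-1}{\sinh^2(s/2)}
\]
has derivative $-36(s-3)e^{-s}+O(se^{-2s})$ for large $s$. Hence $\langle U_j,W_i\rangle\simeq3\eps^2B_{ji}$.

\emph{Step 4: the reduced matrix.} After $Y$ is eliminated, the form on $Z$ is
\begin{align*}
&6\eps^2\alpha\cdot(1+K)\alpha-6\eps^2\beta\cdot K\beta-6\eps^2\Omega\,\alpha\cdot B\beta\\
&\quad-\tfrac92\tilde\alpha\cdot\tilde\alpha+\tilde\alpha\cdot(2\eps^2J^T\alpha-9\Omega\beta)
+6\tilde\beta\cdot\tilde\beta+\tilde\beta\cdot(6\Omega\alpha-4\eps^2J\beta).
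\end{align*}
The errors in its coefficients are $\Ot(\eps^2)$ for two variables with tildes, $\Ot(\eps^4)$ for the $\alpha\beta$ terms, and $\Ot(\eps^3)$ otherwise. Eliminating $\tilde\alpha$ and $\tilde\beta$ replaces the second line by
\[
\tfrac1{18}(2\eps^2J^T\alpha-9\Omega\beta)^2-\tfrac1{24}(6\Omega\alpha-4\eps^2J\beta)^2+\Ot(\eps^4)
=\tfrac92\Omega^2\beta\cdot\beta-\tfrac32\Omega^2\alpha\cdot\alpha+\Ot(\eps^4),
\]
because the two terms $\mp2\eps^2\Omega\,\alpha\cdot J\beta$ cancel. Division by $6\eps^2$ gives Eq.~(\ref{R}). Both eliminations are exact Schur complements. They preserve analyticity, reality, continuity and the symmetry $(v,\Omega)\to(-v,-\Omega)$.
\end{proof}

The reduction also respects the reflection $x\to-x$, under which $U_j$ and $W_j$ transform with opposite signs. Hence $\mathcal R$ splits exactly into two sectors. Each is spanned by the vectors $(p_m,0)$ with $m$ of one parity and the vectors $(0,p_l)$ with $l$ of the other.

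\subsection{Instability windows and the threshold}

We now prove the Theorem. Put $N=T_l-3T_m\in\mathbb Z$. By Lemma~\ref{L2},
\begin{equation}
\delta_{lm}=N(D+\gamma_m)+T_l(\gamma_l-\gamma_m)-3+O(l^3/D),\qquad\dot\delta_{lm}=N+O(n^3/D^2).
\label{delta}
\end{equation}
If $N\ne0$, then $|\dot\delta_{lm}|\ge1/2$, so the pair has at most one resonance. Moreover $\delta_{lm}=ND+O(n^2)$, so
\begin{equation}
D_{lm}\le Cn^2/|N|.
\label{upper}
\end{equation}

The pairs with $N=0$, such as $(2,1)$ and $(35,20)$, resonate at leading order for every $D$. For them put $s=T_l/n$. Equation~(\ref{shift1}) gives
\[
T_l(\gamma_l-\gamma_m)\le\tfrac14+0.55s-\tfrac19s^2\le1.01-\tfrac1{90}s^2,
\]
while $l^3/D\le C(1+s^2)/C_0$. Thus $\delta_{lm}\le-1$, and these pairs have no resonance.

\emph{Branches.} The matrix $\mathcal R(0)$ is block diagonal and its upper block is invertible, so $L_+$ is invertible. The implicit function theorem continues each mode locally within its parity class. By Sturm's theorem, the number of nodes is the index of the simple eigenvalue $0$ of $L_-$, so it is preserved along the continuation and in nonzero limits. On bounded intervals of $D$, the bounds in the proof of Lemma~\ref{L5} make the set of modes compact and keep it away from zero. Each branch therefore extends to all $D\ge D_0$.

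\emph{Stability outside the windows.} Let $D\ge D_0+1$ lie in no window. The bounds above give $|\delta_{lm}|\ge e^{-D/4}$ for all pairs in Eq.~(\ref{detuning}). For $l<m$ we have trivially $\lambda_l-3(1+\lambda_m)<-3$.

In each sector, $\det\mathcal R$ is an analytic function of $z=w^2$. Up to $\Ot(\eps)$, the matrix is diagonal with entries $1+\lambda_m-z$ and $3z-\lambda_l$. The disks of radius $e^{-D/4}/10$ about the zeros of these entries are disjoint, and outside them the perturbation is much smaller than every entry. By Rouch\'e's theorem, each disk contains exactly one zero of the determinant, and there are no others.

By conjugation symmetry these zeros are real. They are positive, except for the one in the disk about $\lambda_0=0$. That zero is $z=0$ itself, because $(u,v)=(0,\phi)$ solves Eq.~(\ref{eig}). Hence all $\Omega$ are real.

\emph{Instability in each window.} Let $D_{lm}\ge D_0+1$. Equation~(\ref{upper}) forces $n\ge13$, since $C_0$ is large. The coupling matrix is a commutator, $B=[a-3\xi,K]$. Throughout the window $\lambda_l\ge3\lambda_m$ and $\lambda_l\ge D/2$. Equation~(\ref{key}) and Lemma~\ref{L4} therefore give
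\begin{equation}
b_{lm}:=\langle p_m,Bp_l\rangle=(\lambda_l-\lambda_m)\Big[\frac{(\lambda_l-\lambda_m)^2}{\lambda_l+\lambda_m}-3\Big]X_{lm}\ge D^{-5n}\ge e^{-D/10}.
\label{coupling}
\end{equation}
This is much larger than any $\Ot(\eps)$ error.

Follow a branch through the window, and let $|z-1-\lambda_m|\le1$. Consecutive eigenvalues of $K$ differ by at least $D/2$. All directions other than $(p_m,0)$ and $(0,p_l)$ can thus be eliminated, at the cost of $\Ot(\eps^2)$. There remains the symmetric matrix
\[
\begin{pmatrix}1+\lambda_m-z+\Ot(\eps)&-\eps\sqrt z\,b_{lm}+\Ot(\eps^2)\\
-\eps\sqrt z\,b_{lm}+\Ot(\eps^2)&3z-\lambda_l+\Ot(\eps)\end{pmatrix}.
\]
Each diagonal entry has one simple real zero, which depends continuously on $D$. The two zeros differ by $\delta_{lm}/3+\Ot(\eps)$, and this difference has opposite signs at the ends of the window. They therefore coincide at some interior $D$, with a common value $z_*>0$. At this $D$, Cauchy's estimates show that near $z_*$ the determinant is
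\[
-3(z-z_*)^2[1+\Ot(\eps)]-\eps^2zb_{lm}^2\big[1+\Ot(\eps e^{D/10})\big].
\]
By Rouch\'e's theorem it vanishes at
\[
z=z_*\pm i\eps b_{lm}\sqrt{z_*/3}\,\big[1+\Ot(\eps e^{D/10})\big].
\]
These zeros give a complex quartet of eigenvalues, which persists for nearby $D$. This proves (ii).

\emph{Location of the resonances.} The formula
\[
\theta\tau'(\theta)=\frac{2\theta}{1+\theta}\int_0^1\frac{\theta u(1-u)}{1+\theta u}\,du
\]
shows that $\tau$ is Lipschitz and that $\theta\tau'(\theta)$ is positive and increasing. Hence $\Phi$ is positive and increasing on $(0,1]$. If $N=O(l)$, then $m=l/\sqrt3+O(1)$, and Eqs.~(\ref{shift2}) and (\ref{delta}) give
\begin{equation}
\delta_{lm}=ND-n^2\Phi(l/n)+O(n+n^3/D).
\label{location}
\end{equation}

Pairs with small $N$ come from the Pell-type equation
\[
(2l+1)^2-3(2m+1)^2=8N-2 .
\]
Define $x_s+y_s\sqrt3=(3+\sqrt3)(7+4\sqrt3)^s$ for $s\ge0$. By induction, $x_s$ and $y_s$ are odd, $x_s^2-3y_s^2=6$, $x_s-y_s\equiv2\pmod4$ and $x_{s+1}<14x_s$. For odd $q$, the choice $2l+1=qx_s$, $2m+1=qy_s$ therefore gives a pair with $l-m$ odd and
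\[
N=(3q^2+1)/4 .
\]
For $q=1$ these pairs are $(1,0)$, $(16,9)$, $(229,132)$, and so on. If $n$ is large and $q\le n^{1/4}$, we can choose $s$ so that $n/15\le l\le k$. Taking $q=1$, we find for large $k$ that
\[
\Phi(1/15)\le\Pi_k\le\Phi(1).
\]
Along the sequence $k=(x_s-1)/2$ we have $\Pi_k\to\Phi(1)$.

For large $k$, the pair attaining $\Pi_k$ consequently has bounded $N$. By Eq.~(\ref{location}) it has a resonance at $n^2\Pi_k+O(n)$, which exceeds $D_0+1$. Conversely, any resonance above $\frac12\Phi(1/15)n^2$ has bounded $N$ by Eq.~(\ref{upper}). Equation~(\ref{location}) then shows that $N>0$ and
\[
D_{lm}=n^2\Phi(l/n)/N+O(n)\le n^2\Pi_k+O(n).
\]
By (ii), the supremum of the unstable values of $D$ is $n^2\Pi_k+O(n)$. There Eq.~(\ref{D}) gives $D=2\ln(|\mu|/\omega)+O(\ln n)$, which proves Eq.~(\ref{main}) for large $k$. For each of the finitely many remaining $k$, the threshold is finite by (ii) and Eq.~(\ref{upper}), and we enlarge the constant in $O(k)$. This proves (i).

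Finally, let $q\le cn^{1/4}$ be odd, with $c$ small. By Eq.~(\ref{location}), the pair chosen above has a resonance beyond $D_0+1$, lying between two fixed multiples of $n^2/q^2$. Let $q$ run over the powers of a large fixed odd integer. This gives at least $c\ln k$ resonances with mutual distances greater than one, and each carries an interval of instability. All windows together have length at most $2n^2e^{-D_0/5}<1$, so stable intervals lie between these resonances. This proves (iii). \hfill$\square$

\section{Conclusion and discussion}

We have proved that trapped 1D LHY modes with any number of nodes are linearly stable at sufficiently negative chemical potential, and we have found the asymptotic form of the threshold. Its size comes from the ratio $\sqrt3$ between the position and phase frequencies of the soliton chain. The equation $T_l-3T_m=1$ has infinitely many solutions. For each of them the leading detuning is only $D$, while the uneven spacing of the chain shifts it by an amount of order $k^2$ when $l$ is comparable to $k$. These terms balance at $D\sim k^2$, and $D$ grows only logarithmically with $|\mu|$.

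The late windows are exponentially narrow, and their growth rates, approximately $\omega\eps b_{lm}/(2\sqrt3)$, are exponentially small in $D$. They matter for the exact stability diagram rather than for observable lifetimes. In particular, a stabilization seen in a numerical scan of a high-order mode need not be the final one.

Our constants are not explicit, and the analysis does not cover $D<C_0(k+1)^{3/2}$. It therefore does not give the numerical value of $\mu_k$ for a particular small $k$. That question, the nonlinear stability of the linearly stable modes, and perturbations that distinguish the two components of the mixture are not addressed here.

\end{document}
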